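\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\Mbar{\overline{\mathcal{M}}}
\def\cM{\mathcal{M}}
\def\fM{\mathfrak{M}}
\def\CH{\mathrm{CH}}
\def\R{\mathrm{R}}
\def\A{\mathsf{A}}
\def\I{\mathsf{I}}
\def\QQ{\mathbb{Q}}
\def\cB{\mathcal{B}}
\def\val{\mathrm{val}}
\def\Conf{\mathrm{Conf}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Elliptic tails, elliptic bridges and cycles on moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every tautological Chow class of dimension less than $2g/3$ on the moduli space $\Mbar_{g,n}$ is supported on two boundary strata: the curves with a nodal elliptic tail and the curves with a nodal elliptic bridge. The same holds for every rational homology class of degree less than $4g/3$, tautological or not. Dually, a cohomology class in this range is determined by its restrictions to these two strata, which have codimension two and three. The ranges do not depend on $n$. We deduce a vanishing theorem for the tautological ring and the pure cohomology of the complement of the two strata.
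\\~\\
\noindent 2020 Mathematics Subject Classification:\\
\noindent 14H10, 14C15 (Primary) 14C17, 14F25 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}
The moduli space $\Mbar_{g,n}$ of stable complex curves is stratified by dual graphs, and most computations of its cycle theory proceed by induction over the strata. This applies both to the tautological groups
\[\R_d(\Mbar_{g,n})\subseteq \CH_d(\Mbar_{g,n})\]
and to the homology groups $H_k(\Mbar_{g,n})$, which in general contain many non-tautological classes.\footnote{All Chow, homology and cohomology groups have rational coefficients.} We refer to \cite{Larson} for a recent survey.

Two results make such inductions possible. By a theorem of Harer \cite{Harer}, a homology class of degree less than $2g-2+n$ comes from the boundary. By work of Looijenga, Ionel, Graber--Vakil and Faber--Pandharipande \cite{Looijenga, Ionel, GV, FP}, a tautological class of dimension less than $2g-2+n$ is a pushforward of tautological classes from the boundary. Both statements use the entire boundary, whose number of components grows with $g$ and $n$.

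In this paper we ask how much of the boundary is really needed. We show that two strata suffice, in a range which is still linear in the genus.

\subsection*{Elliptic tails and elliptic bridges}
Consider the gluing maps
\[
t\colon \Mbar_{g-1,n+1}\to\Mbar_{g,n},\qquad
b\colon \Mbar_{g-2,n+2}\times\Mbar_{0,4}\to\Mbar_{g,n}.
\]
The map $t$ attaches a nodal cubic at the last marking. The map $b$ identifies the first two markings of the $4$-pointed rational curve and glues the other two to the last two markings of the curve of genus $g-2$. The image of $t$ is the codimension $2$ stratum of curves with a \emph{nodal elliptic tail}. The image of $b$ is the codimension $3$ stratum of curves with a non-separating \emph{nodal elliptic bridge}. On cycles and on homology we set
\[
T(z)=t_*z,\qquad B(z)=b_*\big(z\times[\Mbar_{0,4}]\big).
\]
For $g=1$ the map $b$ is omitted. We read $\Mbar_{0,2}$ as a point: for $(g,n)=(1,1)$ the map $t$ is the inclusion of the nodal cubic, and for $(g,n)=(2,0)$ the map $b$ glues the four markings in pairs.

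\begin{theorem}\label{Thm:main}
Let $g\geq 1$ and $2g-2+n>0$.
\begin{enumerate}[label=\alph*)]
\item For $d<2g/3$, the map
\[
T+B\colon \R_d(\Mbar_{g-1,n+1})\oplus \R_{d-1}(\Mbar_{g-2,n+2})\to \R_d(\Mbar_{g,n})
\]
of tautological Chow groups is surjective.
\item For $k<4g/3$, the map
\[
T+B\colon H_k(\Mbar_{g-1,n+1})\oplus H_{k-2}(\Mbar_{g-2,n+2})\to H_k(\Mbar_{g,n})
\]
is surjective.
\end{enumerate}
\end{theorem}

Part a) is a statement modulo rational equivalence. Part b) covers all classes, including those of odd degree and those which are not algebraic.

\subsection*{A Lefschetz theorem and a vanishing theorem}
The transpose of part b) is an injectivity statement of Lefschetz type. Let $p$ be the projection from $\Mbar_{g-2,n+2}\times\Mbar_{0,4}$ to the first factor.

\begin{corollary}[see Section \ref{Sect:consequences}]\label{Cor:Lefschetz}
For $k<4g/3$, a class $x\in H^k(\Mbar_{g,n})$ vanishes if and only if
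\[
t^*x=0\ \text{ in }H^k(\Mbar_{g-1,n+1})\quad\text{and}\quad p_*b^*x=0\ \text{ in }H^{k-2}(\Mbar_{g-2,n+2}).
\]
\end{corollary}

In particular, a cohomological relation among algebraic cycles of codimension less than $2g/3$ can be verified on two smaller moduli spaces.

Now let $\mathcal U_{g,n}\subset\Mbar_{g,n}$ be the complement of the images of $t$ and $b$. This open substack contains the general point of every boundary divisor. Its tautological ring is defined by restriction.

\begin{corollary}[see Section \ref{Sect:consequences}]\label{Cor:vanishing}
We have
\begin{align*}
\R^c(\mathcal U_{g,n})&=0\quad\text{for }c>\tfrac73 g-3+n,\\
W_jH^j(\mathcal U_{g,n})&=0\quad\text{for }j>\tfrac{14}{3}g-6+2n.
\end{align*}
\end{corollary}

\subsection*{What remains open}
We do not determine the optimal range. Proposition \ref{Pro:limit} shows that the constants $2/3$ and $4/3$ in Theorem \ref{Thm:main} cannot be raised above $1$ and $2$. The theorem also says only where classes are supported. It does not decide which classes in its range are tautological, nor whether the Faber--Zagier relations on $\cM_g$ are complete (see \cite{Pixton} for the status of that conjecture).

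\subsection*{Idea of the proof}
We represent a class by stable graphs with a class at each vertex. Modulo elliptic tails, the vertices carrying a class of degree zero form trees of rational curves. Such a tree only remembers the set of half-edges attached to it, and we call this set a block. The difficulty is that blocks contribute to the genus and not to the degree.

We place the remaining vertices along a line and minimize the total length of the blocks. Each vertex then has markings of two colors, according to whether they are joined to the left or to the right. A collision of two markings of the same color shortens the configuration. So a minimal configuration only sees the open part of each moduli space on which such collisions do not occur. The cohomological dimension of this open part bounds the number of markings in positive genus, and the WDVV relation does so in genus zero. Summing these bounds over all vertices gives $4g\leq 3k$.

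\subsection*{Relations to other work}
Arbarello and Cornalba \cite{AC} combined Harer's theorem with mixed Hodge theory to show that cohomology of low degree injects into that of the normalized boundary. This is the basis of much later work, for example \cite{CLP}. Section \ref{Sect:twocolors} applies their method to a different open substack.

For tautological classes, the closest result is Theorem $\star$ of Graber and Vakil \cite{GV}, which bounds from below the number of rational components on the support of a class. We use the strong form from \cite{FP} as an input.

Tosteson \cite{Tosteson} studied the operation of attaching $3$-pointed rational curves on $H_*(\Mbar_{g,n})$ for fixed $g$. The idea of treating vertices of degree zero separately from the others appears in the graph complexes of Payne and Willwacher \cite{PW}. On the topological side, the connectivity results for separating curves \cite{LooijengaSep} and the vanishing of $E_2$-homology of mapping class groups \cite{GKRW} hold in degrees up to about $g$. We do not use these results, and the range of Theorem \ref{Thm:main} extends beyond theirs.

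Elliptic tails and elliptic bridges are also the subcurves removed in the first two steps of the Hassett--Keel program \cite{HH1,HH2}. Theorem \ref{Thm:main} implies that the locus modified by these two steps carries all of $H_k(\Mbar_g)$ for $k<4g/3$.

\subsection*{Structure of the paper}
Section \ref{Sect:diagrams} introduces decorated graphs and diagrams, and reduces Theorem \ref{Thm:main} to Proposition \ref{Pro:key}. Section \ref{Sect:twocolors} proves the result for a single vertex of positive genus. Section \ref{Sect:proof} proves Proposition \ref{Pro:key}. Section \ref{Sect:consequences} contains the corollaries, an application to the stacks of prestable curves of \cite{BS}, and examples.

\section{Decorated graphs and diagrams}\label{Sect:diagrams}
We work over $\mathbb C$ and allow markings to be indexed by any finite set $S$. The two parts of Theorem \ref{Thm:main} are proved together. We write $\A_k(h,S)$ for
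\begin{itemize}
\item the group $H_k(\Mbar_{h,S})$, in the \emph{homological case};
\item the group $\R_{k/2}(\Mbar_{h,S})$, understood to be zero for odd $k$, in the \emph{tautological case}.
\end{itemize}
In both cases $k$ is called the \emph{degree}.

\subsection{Standard facts}
For $J\subseteq S$, let $D_J\subset\Mbar_{h,S}$ be the boundary divisor on which the markings in $J$ lie on a rational tail. We abbreviate $D_{\{x,y\}}$ to $D_{xy}$. We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:zero} The group $\A_0(h,S)$ is spanned by the class of any zero-dimensional stratum. In the tautological case this is \cite{GV0}. Moreover $\A_1(h,S)=0$, see \cite{AC}.
\item\label{F:Keel} The group $\A_*(0,S)$ is spanned by classes of closed strata. For distinct $x,y,u,w\in S$ we have the WDVV relation \cite{Keel}
\[
\sum_{x,y\in J,\ u,w\notin J}D_J=\sum_{x,u\in J,\ y,w\notin J}D_J .
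\]
\item\label{F:FP} The tautological ring is spanned by pushforwards of monomials in $\kappa$ and $\psi$-classes under gluing maps \cite{GP}. For $h\geq1$, such a monomial of codimension at least $h$ on $\Mbar_{h,S}$ is a linear combination of pushforwards of monomials from proper boundary strata \cite[Proposition 2]{FP}.
\end{enumerate}

Suppose that $|S|\geq5$. Call a boundary divisor of $\Mbar_{0,S}$ \emph{split} if both of its factors have positive dimension. Then \ref{F:Keel} gives
\begin{equation}\label{eqn:WDVV}
D_{xy}+D_{uw}\equiv D_{xu}+D_{yw}\qquad\text{modulo split divisors.}
\end{equation}

\subsection{Decorated graphs}
A \emph{decorated graph} of type $(g,n)$ is a stable graph $\Gamma$ of genus $g$ with $n$ legs, together with a homogeneous class $z_v\in\A_*(h_v,H_v)$ at each vertex $v$. Here $h_v$ is the genus of $v$ and $H_v$ is its set of half-edges. The \emph{class} of the decorated graph is
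\[
(\xi_\Gamma)_*\Big(\prod_v z_v\Big)\in\A_*(g,n),
\]
where $\xi_\Gamma$ is the gluing map. In the presence of odd classes this is defined up to a sign, which will not matter.

Let $\mathsf t\in\A_0(1,1)$ be the class of the nodal cubic. Let $\mathsf b\in\A_2(1,2)$ be the pushforward of the fundamental class under the gluing map $\Mbar_{0,4}\to\Mbar_{1,2}$.

\begin{definition}
The subspace $\I_k(g,n)\subseteq\A_k(g,n)$ is the span of the classes of decorated graphs of degree $k$ with a vertex decorated by $\mathsf t$ or by $\mathsf b$.
\end{definition}

\begin{proposition}\label{Pro:key}
If $3k<4g$, then $\I_k(g,n)=\A_k(g,n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:main}, assuming Proposition \ref{Pro:key}]
We use induction on $g$. The class of a graph with a vertex decorated by $\mathsf t$ lies in the image of $T$. So consider a graph of degree $k<4g/3$ with a vertex $v$ decorated by $\mathsf b$.

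If $v$ lies on a cycle of the graph, then the class lies in the image of $B$. The two half-edges of $v$ cannot both be legs, since then $(g,k)=(1,2)$. In the remaining cases, deleting $v$ leaves one or two connected graphs, each joined to $v$ by a single edge. Their genera $g_i$ and degrees $k_i$ satisfy
\[
\sum_i(4g_i-3k_i)=4(g-1)-3(k-2)>0.
\]
Hence $3k_i<4g_i$ for some $i$. Since $g_i<g$, the class of this part lies in the image of $T+B$ by induction. Gluing back the rest of the graph preserves this property.
\end{proof}

\subsection{Diagrams}
We now record the vertices of degree zero only through the half-edges that they connect.

\begin{definition}
A \emph{diagram} of type $(g,n)$ and degree $k$ consists of
\begin{enumerate}[label=(\roman*)]
\item a nonempty finite set $V$ of \emph{vertices} and, for each $v\in V$, a class $z_v\in\A_{k_v}(h_v,H_v)$ with $k_v>0$, such that $\sum_v k_v=k$;
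\item a partition $\cB$ of the set $\{1,\dots,n\}\sqcup\coprod_v H_v$ into \emph{blocks} of size at least two.
\end{enumerate}
These data define a decorated graph. A block of size two becomes an edge, or assigns a marking to a half-edge. A larger block becomes an additional vertex of genus zero decorated by the class of a point. This vertex is joined to the half-edges in the block and carries the markings in the block. We require every block to contain a half-edge, and the graph to be connected of genus $g$. The \emph{class} of the diagram is the class of this graph.
\end{definition}

Computing the first Betti number of the graph gives
\begin{equation}\label{eqn:genus}
g-1=\sum_{v\in V}(h_v-1)-n+\sum_{\beta\in\cB}(|\beta|-1).
\end{equation}

\begin{lemma}\label{Lem:collapse}
The class of a decorated graph of degree $k>0$ either lies in $\I_k(g,n)$, or is a multiple of the class of a diagram whose vertices are the vertices of positive degree of the graph. The first alternative holds if some vertex of degree zero has positive genus, or if the vertices of degree zero contain a cycle.
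\end{lemma}
\begin{proof}
Consider a connected component of the subgraph spanned by the vertices of degree zero. It defines a class in some $\A_0(h,S)$. If $h\geq1$, then by \ref{F:zero} this class is a multiple of a zero-dimensional stratum with a nodal elliptic tail. If $h=0$ for every component, then each component gives a multiple of the class of a point and defines a block. The remaining edges and legs give the blocks of size two.
\end{proof}

We use Lemma \ref{Lem:collapse} without further mention whenever a construction produces a decorated graph.

Some vertices have so few half-edges that we never need to modify them.

\begin{definition}\label{Def:ordered}
An \emph{ordered diagram} is a diagram with the following additional data.
\begin{enumerate}[label=(\roman*)]
\item Each vertex is declared \emph{frozen} or \emph{free}. A frozen vertex must satisfy $H_v\neq\emptyset$ and
\begin{equation}\label{eqn:frozen}
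2h_v-2+2|H_v|\leq\tfrac32k_v .
\end{equation}
In the tautological case, all vertices of positive genus must be frozen.
\item The \emph{sites} are numbered $1,2,\dots,N$. Here the sites are the free vertices, the individual half-edges of frozen vertices, and the markings $1,\dots,n$.
\end{enumerate}
\end{definition}

Every element of a block lies at exactly one site, where the half-edges of a free vertex lie at that vertex. We picture the sites from left to right.

\begin{lemma}\label{Lem:span}
For $0<3k<4g$, the space $\A_k(g,n)$ is spanned by $\I_k(g,n)$ and the classes of ordered diagrams.
\end{lemma}
\begin{proof}
In the homological case, every class is that of a diagram with a single free vertex.

In the tautological case, apply \ref{F:FP} repeatedly. We find that $\A_k(g,n)$ is spanned by decorated graphs in which every vertex of genus $h_v\geq1$ carries a class of codimension at most $h_v-1$. For such a vertex,
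\[
k_v/2\geq 2h_v-2+|H_v|,
\]
which implies \eqref{eqn:frozen}. If $H_v$ were empty, we would have $h_v=g\geq2$ and $k\geq4g-4$, contradicting $3k<4g$. So we may freeze all vertices of positive genus and number the sites arbitrarily.
\end{proof}

The \emph{length} of a block is the difference between the largest and the smallest site that it meets. Let $\ell$ be the sum of the lengths of all blocks. The \emph{complexity} of an ordered diagram is the tuple
\begin{equation}\label{eqn:complexity}
\Big(k-|V|,\ \ \sum_{v\text{ free}}h_v,\ \ \#\{v\text{ free}\},\ \ \ell\Big)\in\mathbb Z_{\geq0}^4,
\end{equation}
ordered lexicographically. This is a well-ordering.

\section{Markings of two colors in positive genus}\label{Sect:twocolors}
This section is needed only in the homological case. Fix $h\geq1$ and a finite set
\[
S=L\sqcup R\sqcup P_1\sqcup\dots\sqcup P_r,\qquad |P_i|=2,
\]
with $2h-2+|S|>0$. Let $\epsilon\in\{0,1,2\}$ be the number of nonempty sets among $L$ and $R$. The group $G=(\mathbb Z/2)^r$ acts on $\Mbar_{h,S}$ by exchanging the two elements of each $P_i$. A subset $\{x,y\}\subseteq S$ of size two is \emph{forbidden} if it is contained in $L$, is contained in $R$, or equals some $P_i$.

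\begin{proposition}\label{Pro:twocolors}
Assume that
\begin{equation}\label{eqn:large}
|S|>k-2h+1+\epsilon .
\end{equation}
Then every $G$-invariant class in $H_k(\Mbar_{h,S})$ is a sum of classes of the following kinds:
\begin{enumerate}[label=(\Alph*)]
\item\label{kindA} pushforwards from $\Mbar_{h-1,|S|+2}$, or from a separating boundary divisor with both genera positive;
\item\label{kindB} pushforwards of products $z'\times z''$ under a gluing map
\[
\Mbar_{h,(S\setminus J)\sqcup\{*\}}\times\Mbar_{0,J\sqcup\{*\}}\to\Mbar_{h,S},
\]
where $z''$ has positive degree;
\item\label{kindC} pushforwards from a divisor $D_{xy}$ with $\{x,y\}$ forbidden.
\end{enumerate}
\end{proposition}

The proof uses the spaces $\Mbar_{h,w}$ of weighted stable curves of Hassett \cite{Hassett}. They are smooth and proper Deligne--Mumford stacks. Choose positive weights $w=(w_s)_{s\in S}$ with sum less than one, and let
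\[
\rho\colon\Mbar_{h,S}\to\Mbar_{h,w}
\]
be the reduction morphism. On $\Mbar_{h,w}$ the markings can coincide arbitrarily, and there are no rational tails.

\begin{lemma}\label{Lem:kernel}
The kernel of $\rho_*$ on homology is spanned by classes of kind \ref{kindB}.
\end{lemma}
\begin{proof}
Start with weights close to one whose partial sums are pairwise distinct, and scale them towards zero. This factors $\rho$ into reduction morphisms $M'\to M''$, each crossing a single wall $\sum_{s\in J}w_s=1$. By \cite[Proposition 4.5]{Hassett}, such a morphism is an isomorphism away from a boundary divisor $Z\times F$, which it projects onto $Z\subset M''$. Here $Z$ and $F$ are spaces of weighted stable curves of genus $h$ and of genus zero, with markings $(S\setminus J)\sqcup\{*\}$ and $J\sqcup\{*\}$.

The exact sequence
\[
H_k(Z\times F)\to H_k(M')\oplus H_k(Z)\to H_k(M'')
\]
shows that the kernel of $H_*(M')\to H_*(M'')$ is the image of $H_*(Z)\otimes H_{>0}(F)$. The reduction morphisms
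\[
\Mbar_{h,(S\setminus J)\sqcup\{*\}}\to Z,\qquad \Mbar_{0,J\sqcup\{*\}}\to F
\]
are birational, hence surjective on homology. So every element of this kernel is the image of a sum of classes of kind \ref{kindB}. The lemma follows by induction on the number of walls.
\end{proof}

Let $U\subset\Mbar_{h,w}$ be the open substack on which the curve is smooth and no forbidden pair of markings coincides.

\begin{lemma}\label{Lem:cd}
We have $H^j(U)^G=0$ for $j>4h-5+|S|+\epsilon$.
\end{lemma}
\begin{proof}
For a smooth curve $C$ of genus $h$, consider the product of ordered configuration spaces
\[
X_C=\Conf_L(C)\times\Conf_R(C)\times\Conf_2(C)^r .
\]
For $m\geq1$, the space $\Conf_m(C)$ is an iterated bundle of punctured curves over $C$. So its cohomology vanishes above degree $m+1$.

The restriction $H^i(C\times C)^{\mathbb Z/2}\to H^i(C)$ to the diagonal is an isomorphism for $i=0,1$. Hence $H^i_c(\Conf_2(C))^{\mathbb Z/2}=0$ for $i=0,1$. By Poincar\'e duality, $H^*(\Conf_2(C))^{\mathbb Z/2}$ vanishes above degree two. The K\"unneth formula now gives
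\begin{equation}\label{eqn:fibre}
H^j(X_C)^G=0\quad\text{for }j>|S|+\epsilon .
\end{equation}

For $h\geq2$, the map $U\to\cM_h$ is a topological fibre bundle with fibres $X_C$. By \cite{Harer}, the cohomology of $\cM_h$ with coefficients in any rational local system vanishes above degree $4h-5$. The claim follows from the Leray spectral sequence.

For $h=1$, the set $S$ is nonempty. Taking Jacobians gives a fibre bundle $U\to\cM_{1,1}$ whose fibre over $E$ is $X_E/E$. The action of $E$ on $X_E$ by translations is free and commutes with $G$. In the spectral sequence of the principal bundle $X_E\to X_E/E$, the top nonzero group of $H^*(X_E/E)^G$ tensored with $H^2(E)$ survives. Thus \eqref{eqn:fibre} shows that $H^j(X_E/E)^G=0$ for $j>|S|+\epsilon-2$. The rational cohomological dimension of $\cM_{1,1}$ is one, so we get the bound $|S|+\epsilon-1$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:twocolors}]
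We may take all weights $w_s$ equal, so that $\rho$ is $G$-equivariant. Let $z\in H_k(\Mbar_{h,S})$ be invariant. The Poincar\'e dual of $\rho_*z$ has degree $6h-6+2|S|-k$. By \eqref{eqn:large} this exceeds $4h-5+|S|+\epsilon$, so the class vanishes on $U$ by Lemma \ref{Lem:cd}.

The complement of $U$ is the union of the images of the smooth and proper stacks listed in \ref{kindA} and \ref{kindC}. By \cite[Corollaire 8.2.8]{Deligne}, a class vanishing on the complement of such a union is a sum of pushforwards from these stacks.\footnote{The statement follows from the theory of weights, and with rational coefficients it applies to smooth and proper Deligne--Mumford stacks.} So there is a sum $z_1$ of classes of kinds \ref{kindA} and \ref{kindC} with $\rho_*(z-z_1)=0$. We conclude by Lemma \ref{Lem:kernel}.
\end{proof}

\section{Minimal diagrams}\label{Sect:proof}
We now prove Proposition \ref{Pro:key}. The case $k=0$ follows from \ref{F:zero}. Let $0<3k<4g$ and suppose that $\I_k(g,n)\neq\A_k(g,n)$.

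By Lemma \ref{Lem:span}, there is an ordered diagram whose class is not in $\I_k(g,n)$. Choose one of minimal complexity and call it $\Delta$. We say that a class is \emph{negligible} if it lies in $\I_k(g,n)$. Thus the class of every ordered diagram of smaller complexity is negligible.

We may assume that
\begin{equation}\label{eqn:fundamental}
z_v=[\Mbar_{0,H_v}]\quad\text{for every free vertex $v$ of genus zero.}
\end{equation}
To see this, expand $z_v$ in strata using \ref{F:Keel}. A stratum with two or more factors of positive dimension increases $|V|$, so it contributes a negligible class. A stratum with one such factor either creates a cycle of vertices of degree zero, or merges some blocks at the site $v$. Merging blocks which share a site does not increase $\ell$, and it does not change the classes at the other vertices. One of the resulting diagrams is not negligible, and we replace $\Delta$ by it.

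\subsection{The valence of a site}
Let $s$ be a site and $\beta$ a block meeting $s$. Let $m(\beta,s)\geq1$ be the number of elements of $\beta$ at $s$. Let $\epsilon(\beta,s)\in\{0,1,2\}$ be the number of sides of $s$, left and right, on which $\beta$ has an element. Define
\[
\val(s)=\sum_{\beta\text{ meets }s}\big(2m(\beta,s)-2+\epsilon(\beta,s)\big).
\]
Let $\epsilon(s)\in\{0,1,2\}$ be the number of sides of $s$ on which some block meeting $s$ has an element.

A block $\beta$ meeting $j$ sites contributes $(2|\beta|-2j)+2(j-1)=2(|\beta|-1)$ to the sum of all valences. Hence \eqref{eqn:genus} becomes
\begin{equation}\label{eqn:genusval}
2g-2=\sum_{v\in V}(2h_v-2)-2n+\sum_{s}\val(s).
\end{equation}
Our goal is to bound $\val(v)$ for the free vertices $v$ of $\Delta$.

\subsection{Free vertices of genus zero}
Let $v$ be a free vertex of genus zero and put $m=|H_v|$. By \eqref{eqn:fundamental} we have $k_v=2(m-3)$, so $m\geq4$.

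\begin{lemma}\label{Lem:noloops}
No block of $\Delta$ contains two half-edges of $v$.
\end{lemma}
\begin{proof}
Suppose that a block $\beta$ contains distinct $x,x'\in H_v$.

First let $\beta=\{x,x'\}$. Gluing $x$ to $x'$ turns $v$ into a vertex of genus one with $m-2$ half-edges and degree $2(m-3)$. For $m=4$ its class is $\mathsf b$. For $m\geq5$ we have $2(m-2)\leq3(m-3)$, which is \eqref{eqn:frozen}, so we can freeze the new vertex. This lowers the third entry of \eqref{eqn:complexity} and preserves the first two. In both cases the class is negligible. Note that this argument does not depend on the value of $\ell$.

Now let $\beta=\{x,x'\}\sqcup Y$ with $Y\neq\emptyset$. Add a half-edge $y$ at $v$, and replace $\beta$ by the two blocks $\{x,x'\}$ and $Y\sqcup\{y\}$. Inserting an arbitrary class at $v$ defines a linear map
\[
\varphi\colon\A_{k_v}(0,H_v\sqcup\{y\})\to\A_k(g,n).
\]
The class of $\Delta$ is $\varphi(D_{xy})=\varphi(D_{x'y})$. The image of a split divisor is negligible, since it has more vertices.

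Choose distinct $u,w\in H_v\setminus\{x,x'\}$. By \eqref{eqn:WDVV},
\[
D_{xy}+D_{x'u}\equiv D_{xx'}+D_{yu},\qquad
D_{x'y}+D_{uw}\equiv D_{x'u}+D_{yw}.
\]
Adding these relations gives
\[
D_{xy}+D_{x'y}\equiv D_{xx'}+D_{yu}+D_{yw}-D_{uw}.
\]
The class $\varphi(D_{xx'})$ has a nodal elliptic tail. In each of the other three terms on the right, the vertex $v$ carries the class $[\Mbar_{0,m}]$ and $\{x,x'\}$ is a block. These terms are negligible by the first part of the proof. So twice the class of $\Delta$ is negligible, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:onecrossing}
At most one block $\beta$ meeting $v$ has $\epsilon(\beta,v)=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:noloops}, the half-edges of $v$ lie in $m$ distinct blocks. Suppose that two of these blocks have elements on both sides of $v$. Call the first one $\beta$, and let $u\in H_v$ be the half-edge in the second. Let $w\in H_v$ lie in a third block. This block has an element on some side of $v$, and by symmetry we assume that this is the right side.

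Let $\beta^-$ and $\beta^+$ be the parts of $\beta$ to the left and to the right of $v$. Replace the half-edge of $\beta$ at $v$ by two half-edges $x,y$, and replace $\beta$ by the blocks $\beta^-\sqcup\{x\}$ and $\beta^+\sqcup\{y\}$. This does not change $\ell$. As before, inserting a class at $v$ defines a linear map $\varphi$, and the class of $\Delta$ is $\varphi(D_{xy})$. By \eqref{eqn:WDVV},
\[
D_{xy}\equiv D_{xu}+D_{yw}-D_{uw}.
\]
Under $\varphi$, each term on the right merges two distinct blocks at $v$. The blocks of $x$ and $u$ both extend to the left of $v$. The blocks of $y$, $u$ and $w$ all extend to the right. So in each term the two merged blocks overlap in an interval of positive length, and $\ell$ decreases. Hence the class of $\Delta$ is negligible, a contradiction.
\end{proof}

By these two lemmas we have $\epsilon(v)\geq1$. If $\epsilon(v)=1$ then $\val(v)=m$, and if $\epsilon(v)=2$ then $\val(v)\leq m+1$. In both cases
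\begin{equation}\label{eqn:boundzero}
2h_v-2+\val(v)\leq\tfrac12k_v+\epsilon(v).
\end{equation}

\subsection{Free vertices of positive genus}
Such vertices occur only in the homological case.

\begin{lemma}\label{Lem:positivegenus}
Every free vertex $v$ of $\Delta$ with $h_v\geq1$ satisfies
\begin{equation}\label{eqn:boundpositive}
2h_v-2+\val(v)\leq k_v-1+\epsilon(v).
\end{equation}
\end{lemma}
\begin{proof}
We first rewrite $\Delta$ so that $v$ has exactly $\val(v)$ half-edges. Let $\beta$ be a block with elements $e_1,\dots,e_j$ at $v$, and let $\beta^-$ and $\beta^+$ be its parts to the left and to the right of $v$. Attach at each $e_i$ a rational component with two new markings $e_i^-,e_i^+$, and replace $\beta$ by the blocks
\[
\beta^-\sqcup\{e_1^-\},\quad\{e_1^+,e_2^-\},\quad\dots,\quad\{e_{j-1}^+,e_j^-\},\quad\{e_j^+\}\sqcup\beta^+ .
\]
If $\beta^-$ is empty, we omit the first block and the marking $e_1^-$, and we take $e_1^+=e_1$ without attaching a component. We proceed symmetrically if $\beta^+$ is empty. Since $|\beta|\geq2$, at least one of $e_i^-,e_i^+$ is always present.

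The new rational components and blocks form a tree, which connects the same half-edges and markings as $\beta$. So the class of the diagram is unchanged. Do this for all blocks meeting $v$, and absorb the new components into $v$ by pushing forward $z_v$. We obtain an ordered diagram with the same class and the same complexity as $\Delta$. Its vertex $v$ carries a class $z\in H_{k_v}(\Mbar_{h_v,S})$, where
\[
S=L\sqcup R\sqcup P_1\sqcup\dots\sqcup P_r,\qquad |S|=\val(v).
\]
Here $L$ consists of the markings $e_1^-$, the set $R$ consists of the markings $e_j^+$, and the $P_i$ are the new blocks contained in $S$. Exactly $\epsilon(v)$ of the sets $L,R$ are nonempty. Exchanging the two elements of $P_i$ does not change the class of the diagram, so we can replace $z$ by its average over $G$.

If \eqref{eqn:boundpositive} fails, then \eqref{eqn:large} holds for $z$, and Proposition \ref{Pro:twocolors} applies. We check that each kind of term gives a negligible class.
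\begin{itemize}
\item A pushforward from $\Mbar_{h_v-1,|S|+2}$ preserves $|V|$ and lowers the sum of the genera of the free vertices.
\item The other terms of kind \ref{kindA} are sums of product classes by the K\"unneth formula, and the terms of kind \ref{kindB} are product classes. If both factors have positive degree, then $|V|$ increases. Otherwise there is a vertex of degree zero and positive genus.
\item A term of kind \ref{kindC} with $\{x,y\}=P_i$ has a nodal elliptic tail.
\item A term of kind \ref{kindC} with $x,y\in L$ or $x,y\in R$ merges two distinct blocks which extend from $v$ to the same side. This lowers $\ell$ and preserves the other entries of \eqref{eqn:complexity}.
\end{itemize}
So the class of $\Delta$ is negligible, a contradiction.
\end{proof}

\subsection{Counting the genus}
\begin{proof}[Proof of Proposition \ref{Pro:key}]
All classes $z_v$ of $\Delta$ are nonzero, so $k_v\geq2$ by \ref{F:zero}. Therefore $\frac12k_v$ and $k_v-1$ are both at most $\frac32k_v-2$. By \eqref{eqn:boundzero} and \eqref{eqn:boundpositive}, every free vertex satisfies
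\[
2h_v-2+\val(v)\leq\tfrac32k_v-\big(2-\epsilon(v)\big).
\]
Every other site $s$ consists of a single element, so $\val(s)=\epsilon(s)$. For a frozen vertex, \eqref{eqn:frozen} then gives
\[
2h_v-2+\sum_{s\in H_v}\val(s)\leq\tfrac32k_v-\sum_{s\in H_v}\big(2-\epsilon(s)\big).
\]
For a marking $s$ we have $-2+\val(s)=-(2-\epsilon(s))$. Adding these contributions in \eqref{eqn:genusval}, we obtain
\[
2g-2\leq\tfrac32k-\sum_s\big(2-\epsilon(s)\big).
\]
There is at least one site. Nothing lies to the left of the first site or to the right of the last one, so the sum on the right is at least two. Thus $4g\leq3k$, contrary to our assumption.
\end{proof}

This completes the proof of Theorem \ref{Thm:main}.

\section{Consequences and examples}\label{Sect:consequences}
\begin{proof}[Proof of Corollary \ref{Cor:Lefschetz}]
By the projection formula,
\[
\langle x,T(z)\rangle=\langle t^*x,z\rangle,\qquad \langle x,B(z')\rangle=\langle p_*b^*x,z'\rangle .
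\]
If both right-hand sides vanish for all $z,z'$, then $x$ pairs to zero with all of $H_k(\Mbar_{g,n})$ by Theorem \ref{Thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:vanishing}]
The group $\R^c(\mathcal U_{g,n})$ is the image of $\R_d(\Mbar_{g,n})$ for $d=3g-3+n-c$. The group $W_jH^j(\mathcal U_{g,n})$ is the image of $H^j(\Mbar_{g,n})\cong H_k(\Mbar_{g,n})$ for $k=6g-6+2n-j$. In the stated ranges Theorem \ref{Thm:main} applies, and the images of $T$ and $B$ restrict to zero on $\mathcal U_{g,n}$.
\end{proof}

The theorem can be iterated, which forces many tails and bridges to appear.

\begin{corollary}
The group $\R_d(\Mbar_{g,n})$ is spanned by classes obtained from tautological classes by applying $T$ a total of $i$ times and $B$ a total of $j$ times, where
\[
2i+j\geq 2g-3d .
\]
The analogous statement holds for $H_k(\Mbar_{g,n})$ with $d=k/2$.
\end{corollary}
\begin{proof}
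Passing to the source of $T$ lowers $2g-3d$ by two, and passing to the source of $B$ lowers it by one. Theorem \ref{Thm:main} applies as long as this number is positive.
\end{proof}

\begin{example}
Let $\fM_{g,n}$ be the stack of prestable curves, with its Chow ring as defined by Bae and Schmitt \cite{BS}. It is covered by the smooth morphisms $F_m\colon\Mbar_{g,n+m}\to\fM_{g,n}$, which forget $m$ markings without stabilizing. For $g\geq3$, the constructions of $t$ and $b$ define morphisms
\[
t\colon\fM_{g-1,n+1}\to\fM_{g,n},\qquad b\colon\fM_{g-2,n+2}\times\Mbar_{0,4}\to\fM_{g,n},
\]
which commute with the maps $F_m$. Let $x\in\CH^d(\fM_{g,n})$ with $d<2g/3$, and suppose that $t^*x=0$ and $b^*x=0$. The range in Corollary \ref{Cor:Lefschetz} does not depend on the number of markings. Hence $F_m^*x$ is homologically trivial for every $m$.
\end{example}

\begin{example}
The map $B$ cannot be omitted from Theorem \ref{Thm:main}. The case $(g,n,k)=(2,0,2)$ lies in its range. Here $H_2(\Mbar_2)$ has dimension two, whereas $H_2(\Mbar_{1,1})$ has dimension one.
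\end{example}

Finally, we bound the range in which a statement like Theorem \ref{Thm:main} can hold.

\begin{proposition}\label{Pro:limit}
Let $r\geq4$, $g=\binom{r-1}{2}$ and $d=g+r-1$. For every $n$, the map $T+B$ is surjective neither onto $\R_d(\Mbar_{g,n})$ nor onto $H_{2d}(\Mbar_{g,n})$.
\end{proposition}
\begin{proof}
The complete graph on $r$ vertices of genus zero is a stable graph of genus $g$ with $d$ edges. Let $Z\subset\Mbar_{g,n}$ be the preimage of the corresponding closed stratum of $\Mbar_g$. It has pure codimension $d$.

The dual graph of a curve in $Z$ contracts onto the complete graph by collapsing trees, so it has no cycle of length one or two. Every curve in the image of $t$ or $b$ has such a cycle. Hence $[Z]$ pairs to zero with the images of $T$ and $B$. On the other hand, $[Z]$ pairs positively with the complementary power of an ample tautological divisor.
\end{proof}

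Since $d/g\to1$ in this family, the optimal constant in Theorem \ref{Thm:main} a) lies between $2/3$ and $1$. We expect it to be $1$, but we have no proof.

\end{document}
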